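\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\hS}{\widehat{\mathcal S}_b}
\newcommand{\hR}{\widehat{\mathcal R}}

\begin{document}

\title{Limit curves for zeros of the Selberg zeta function of symmetric
three funnelled surfaces: a short proof}
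\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pollicott and Vytnova that the rescaled
zeros of the Selberg zeta function of a symmetric three funnelled surface
approach four explicit curves as the funnels widen. In a suitable coordinate the
transfer operator is built from two almost constant maps, so its determinant is
close to that of a matrix (Theorem~\ref{thm:matrix}). Rouch\'e's theorem then
locates the zeros, with an exponentially small error in place of the original
polynomial one (Theorem~\ref{thm:main}). We also show that the original
formulation needs a small correction at the corners of the rectangle in which the
two sets are compared.
\end{abstract}

\section{Introduction}

The Selberg zeta function of a hyperbolic surface encodes the lengths
$\ell(\gamma)$ of its closed geodesics. We consider it for the surface $X_b$ of
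genus zero with three funnels, each bounded by a closed geodesic of length~$2b$.

\begin{definition}
For $\Re(s)$ large, the Selberg zeta function of $X_b$ is
\begin{equation}\label{eq:Z}
Z(s)=\prod_{\gamma}\prod_{n=0}^\infty\bigl(1-e^{-(s+n)\ell(\gamma)}\bigr),
\end{equation}
where $\gamma$ runs through the oriented primitive closed geodesics.
\end{definition}

The method of Ruelle~\cite{R76} extends $Z$ to an entire function.
Borthwick~\cite{B14} discovered numerically that its zeros line up along curves.
For large $b$ the pattern has width about $(\ln2)/b$, in agreement with
McMullen's asymptotic formula for the largest real zero~\cite{M98}, and it
nearly repeats after height $\pi e^b$. Pollicott and Vytnova~\cite{PV}
identified the curves.

\begin{notation}
The rescaled zero set and the rectangle of height $T$ are
\[
\hS=\Bigl\{\sigma+it \Bigm| Z\Bigl(\frac\sigma b+ite^b\Bigr)=0\Bigr\},\qquad
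\hR(T)=\{\sigma+it\mid 0\le\sigma\le\ln2,\ |t|\le T\}.
\]
We write $\cC$ for the union of the four curves
\[
\sigma=\tfrac12\ln|2\pm2\cos t|,\qquad
\sigma=\tfrac12\ln\Bigl|1-\tfrac12e^{2it}\pm\tfrac12e^{it}\sqrt{4-3e^{2it}}\Bigr|,
\]
and we put $E=\{\frac\pi4,\frac\pi3\}+\pi\bbZ$. As we shall see, $E$ is the set
of heights at which one of the curves, followed upwards, enters the half-plane
$\sigma\ge0$.
\end{notation}

The main theorem of~\cite{PV} (Theorem~1.5 in the arXiv version) states that, for
some $\varkappa>0$, the Hausdorff distance satisfies
\begin{equation}\label{eq:PV}
\dist_H\bigl(\hS\cap\hR(e^{\varkappa b}),\,\cC\cap\hR(e^{\varkappa b})\bigr)
=O(b^{-1/2})\qquad\text{as } b\to+\infty.
\end{equation}
Its content, as explained there, is that within the rectangle each zero is near
the curves and each point of the curves is near a zero. We prove the following.

\begin{thm}\label{thm:main}
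There are constants $c,K>0$ such that the following holds, with absolute implied
constants, whenever $1\le T\le ce^b$. Put $\eta=Te^{-b}$.
\begin{enumerate}
\item[(a)] Every point of $\hS\cap\hR(T)$ is within $O(\eta)$ of $\cC$, and every
point of $\cC\cap\hR(T)$ is within $O(\eta)$ of $\hS$.
\item[(b)] If $\dist(T,E)\ge K\sqrt\eta$, then
$\dist_H\bigl(\hS\cap\hR(T),\,\cC\cap\hR(T)\bigr)=O(\sqrt\eta)$.
\end{enumerate}
\end{thm}

Take any $0<\varkappa<1$ and $T=e^{\varkappa b}$. Part~(a) gives both
approximations for every large~$b$, with error $O(e^{-(1-\varkappa)b})$. Part~(b)
gives~\eqref{eq:PV} with the better bound $O(e^{-(1-\varkappa)b/2})$, unless
$e^{\varkappa b}$ is exponentially close to $E$. The excluded values $b\ge B$
have total length $O_\varkappa(e^{-(1-\varkappa)B/2})$. No large $b$ is excluded
if the height $e^{\varkappa b}$ is rounded up to a multiple of~$\pi$.

\begin{rem}
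Some restriction on the height is necessary in (b): read literally, for all real
$b\to+\infty$, formula~\eqref{eq:PV} is false for every $\varkappa>0$. When
$T\in\frac\pi3+2\pi\bbZ$ the corner $iT$ is an isolated point of $\cC\cap\hR(T)$,
and the zeros which approximate it fall just outside the rectangle. We prove this
in Appendix~\ref{s:corner}. The same calculation shows that the error in (a) and
the range $\varkappa<1$ are optimal.
\end{rem}

The proof in~\cite{PV} expands $Z$ in a series indexed by word length, following
Jenkinson and Pollicott~\cite{JP02}. The tail is estimated using discs which
depend on $b$. The terms of order up to twelve are computed from asymptotic
formulae for the lengths of closed geodesics, and are then matched with a
$6\times6$ determinant. Earlier, Weich~\cite{W15} had found the limit of $Z$ in
the range $|s|=O(1/b)$, and Talbott~\cite{T25} has since obtained exponential
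error terms in that range for more general surfaces. Li, Matheus, Pan and
Tao~\cite{LMPT} treat degenerating families of Schottky groups by means of
non-Archimedean Schottky groups and intermediate zeta functions. They obtain
exponential error terms at exponentially large heights, and recover results
of~\cite{PV} as an example.

The argument below is special to $X_b$. It makes the comparison with a matrix on
the level of operators, so it needs no truncation of a series and no asymptotics
for lengths of geodesics. Its starting point is a coordinate in which all closed
geodesics are generated by the two maps~\eqref{eq:f}, and these tend to the
constants $0$ and $1$ on a fixed disc. The other ingredients are known. The
determinant formula is Ruelle's~\cite{R76}, and Hardy spaces are used for such
operators in~\cite{BJ08}. The description by three reflections appears
in~\cite{M98,W15,PV}. Binary coding and factorization by symmetry were used by
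Cvitanovi\'c and Eckhardt~\cite{CE89,CE93} for the three disc billiard, and the
factorization for $X_b$ is due to Borthwick and Weich~\cite{BW16}. The limiting
matrix is the one found in~\cite{PV}. We prove what we need from these papers,
and assume only basic hyperbolic geometry and the properties of Fredholm
determinants recalled below.

\section{Closed geodesics and two M\"obius maps}

Throughout we assume $b\ge3$ and write
\[
q=e^{-b},\qquad k=\frac{q}{1-q+q^2}.
\]
A real M\"obius map acts as an isometry of the upper half-plane $\bbH^2$, after
composition with complex conjugation if its determinant is negative. Consider the
three reflections
\[
R_1(y)=\frac1{ky},\qquad p(y)=\frac1{kqy},\qquad \tau(y)=\frac{1-y}{1-ky}.
\]
Substitution shows that $\tau R_1=R_1\tau$. The map $\tau p$ has matrix
$\left(\begin{smallmatrix}kq&-1\\ kq&-k\end{smallmatrix}\right)$. By the choice
of $k$, its determinant $kq(1-k)$ equals the square $k^2(1-q)^2$ of its trace, so
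$\tau p$ has order three. Thus $G=\langle p,\tau\rangle$ is isomorphic to the
symmetric group $S_3$.

The mirror $\beta_1=\{|y|=k^{-1/2}\}$ of $R_1$ is preserved by $\tau$. Its
$G$-orbit therefore consists of $\beta_1$,
$\beta_2=p\beta_1=\{|y|=e^bk^{-1/2}\}$ and $\beta_3=\tau\beta_2$, on which $p$
and $\tau$ act as the transpositions $(12)$ and $(23)$. The distance from
$\beta_1$ to $\beta_2$ is $b$. By symmetry all three distances equal $b$, and in
particular no $\beta_j$ separates the other two. Let $R_j$ be the reflection in
$\beta_j$, so that $gR_jg^{-1}=R_{g(j)}$ for $g\in G$. The surface $X_b$ is the
double of the region between the $\beta_j$, that is, the quotient of $\bbH^2$ by
the group of words of even length in $R_1,R_2,R_3$.

\begin{notation}\label{not:words}
Let $\mathcal W_n$ be the set of words $R_{j_1}\cdots R_{j_n}$ with
$j_m\ne j_{m+1}$ and $j_n\ne j_1$. Oriented closed geodesics correspond to
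non-trivial conjugacy classes in $\pi_1(X_b)$, and hence to such words of even
length, up to cyclic shifts by an even number of places. The translation length
$\ell(w)$ of a word $w$ is the length of its geodesic $\gamma$, and we write
$\omega(\gamma)$ for the number of letters. If $\gamma$ is primitive, then
$\gamma$ and each of its iterates are represented by exactly $\omega(\gamma)/2$
words.
\end{notation}

Put $g_0=p$, $g_1=\tau p$ and $f_\nu=R_1g_\nu$ for $\nu=0,1$. Since $\tau$
commutes with $R_1$,
\begin{equation}\label{eq:f}
f_0(y)=qy,\qquad f_1(y)=\tau(qy)=1-\frac{(1-k)qy}{1-kqy}.
\end{equation}
In particular,
\begin{equation}\label{eq:const}
|f_\nu(y)-\nu|\le2q\quad\text{and}\quad|f_\nu(y)|\le\tfrac32
\qquad\text{for } |y|\le2 .
\end{equation}
For $\xi\in\{0,1\}^n$ we write $f_\xi=f_{\xi_1}\cdots f_{\xi_n}$ and
$g_\xi=g_{\xi_1}\cdots g_{\xi_n}$.

\begin{lemma}\label{lem:code}
The map $\xi\mapsto f_\xi$ is a bijection from
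$\{\xi\in\{0,1\}^n\mid g_\xi=\mathrm{id}\}$ onto the set of words in
$\mathcal W_n$ which begin with $R_1$ and end with $R_2$.
\end{lemma}

\begin{proof}
Put $j_1=1$ and $j_{m+1}=g_{\xi_1}\cdots g_{\xi_m}(1)$. Moving the elements of
$G$ to the right gives $f_\xi=R_{j_1}\cdots R_{j_n}g_\xi$. Since $g_0(1)=2$ and
$g_1(1)=3$, each sequence $j_1=1,j_2,\dots,j_{n+1}$ with distinct consecutive
terms comes from exactly one $\xi$. Since $g_0(2)=g_1(2)=1$, we have
$g_\xi(2)=j_n$, while $g_\xi(1)=j_{n+1}$. So $g_\xi=\mathrm{id}$ exactly when
$j_n=2$ and $j_{n+1}=1$.
\end{proof}

\section{Transfer operators and the zeta function}

\subsection{Trace class operators}

We use the following standard facts about operators on a Hilbert space
(see~\cite[Chapters 1 and 3]{Simon}). The trace norm satisfies
$\|\cK\|_1\le\sum_n\|\cK e_n\|$ for any orthonormal basis $(e_n)$. The Fredholm
determinant $\det(I-\cK)$ is multiplicative and depends analytically on the trace
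class operator $\cK$. It equals $\exp(-\sum_{n\ge1}\frac1n\tr\cK^n)$ if
$\|\cK\|_1<1$. If $\cK$ has finite rank, it can be computed on any finite
dimensional subspace containing the range. Finally,
\begin{equation}\label{eq:lip}
|\det(I-\cK)-\det(I-\cK')|\le\|\cK-\cK'\|_1\exp\bigl(1+\|\cK\|_1+\|\cK'\|_1\bigr).
\end{equation}

Let $H$ be the Hardy space of the disc $D=\{|y|<2\}$, with orthonormal basis
$e_n(y)=(y/2)^n$, $n\ge0$. Its norm is at most the supremum norm on $D$.

\begin{lemma}[after Ruelle]\label{lem:trace}
Let $W$ and $f$ be holomorphic near $\overline D$, with $|f|\le\frac32$ on $D$.
Then $f$ has a unique fixed point $y_*\in D$, and the operator
$\cK F=W\cdot(F\circ f)$ on $H$ satisfies
\[
\|\cK\|_1\le4\sup_D|W|,\qquad \tr\cK=\frac{W(y_*)}{1-f'(y_*)}.
\]
\end{lemma}

\begin{proof}
The bound follows from $\|\cK e_n\|\le(3/4)^n\sup_D|W|$. By Rouch\'e's theorem
$y-f(y)$ has a single, simple, zero in $D$, and
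\[
\tr\cK=\sum_{n\ge0}\frac1{2\pi i}\int_{\partial D}\frac{W(y)f(y)^n}{y^{n+1}}\,dy
=\frac1{2\pi i}\int_{\partial D}\frac{W(y)}{y-f(y)}\,dy. \qedhere
\]
\end{proof}

\subsection{Transfer operators}

On the interval $[-2,2]$ we have $|f_0'|^s=e^{-bs}$ and $|f_1'|^s=e^{-bs}W_s$,
where
\[
W_s(y)=(1-k)^s(1-kqy)^{-2s}.
\]
With the principal branch of the logarithm, $W_s$ is holomorphic near
$\overline D$.

\begin{definition}
Let $\rho$ be a unitary representation of $G\cong S_3$ on a space $V$, either
irreducible or regular. Put $P=\rho(g_0)^{-1}$ and $Q=\rho(g_1)^{-1}$. The
transfer operator acts on $V$-valued functions $F\in H\otimes V$ by
\[
\cL_{s,\rho}F=e^{-bs}\bigl(P\,(F\circ f_0)+W_s\,Q\,(F\circ f_1)\bigr).
\]
For the regular representation we write simply $\cL_s$.
\end{definition}

By Lemma~\ref{lem:trace}, $\cL_{s,\rho}$ is an entire function of $s$ with values
in the trace class, and its trace norm tends to zero as $s\to+\infty$. Let
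$Z(s,u)$ be the product~\eqref{eq:Z} with each exponential multiplied by
$u^{\omega(\gamma)}$.

\begin{prop}[after Ruelle and Borthwick--Weich]\label{prop:det}
The function $Z(s,u)$ extends to the entire function $\det(I-u^2\cL_s^2)$. In
particular,
\begin{equation}\label{eq:factor}
Z(s)=\prod_{\rho\ \mathrm{irreducible}}
\bigl(\det(I-\cL_{s,\rho})\det(I+\cL_{s,\rho})\bigr)^{\dim\rho}.
\end{equation}
\end{prop}

\begin{proof}
By the chain rule, on $[-2,2]$ we have
\[
\cL_s^{2n}F=\sum_{\xi\in\{0,1\}^{2n}}|f_\xi'|^s\,\rho(g_\xi)^{-1}(F\circ f_\xi).
\]
The regular character is $6$ at the identity and $0$ elsewhere. If
$g_\xi=\mathrm{id}$, then $f_\xi$ is a hyperbolic element. Its fixed point in $D$
is real and attracting, so it has multiplier $e^{-\ell(f_\xi)}$. Hence
Lemmas~\ref{lem:trace} and~\ref{lem:code} give
\[
\tr\cL_s^{2n}=6\sum_{g_\xi=\mathrm{id}}\frac{e^{-s\ell(f_\xi)}}{1-e^{-\ell(f_\xi)}}
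=\sum_{w\in\mathcal W_{2n}}\frac{e^{-s\ell(w)}}{1-e^{-\ell(w)}},
\]
because conjugation by $G$ preserves $\ell$ and permutes transitively the six
possible pairs of first and last letters. For large real $s$ and $|u|\le1$, the
count in Notation~\ref{not:words} now yields
\[
\sum_{n\ge1}\frac{u^{2n}}n\tr\cL_s^{2n}
=\sum_\gamma\sum_{m\ge1}\frac{u^{m\omega(\gamma)}}m\,
\frac{e^{-sm\ell(\gamma)}}{1-e^{-m\ell(\gamma)}}=-\log Z(s,u).
\]
The first assertion follows by analytic continuation. To obtain~\eqref{eq:factor},
put $u=1$ and decompose the regular representation.
\end{proof}

\section{Approximating the zeta function}

\subsection{Approximation by a matrix}

The next theorem is the only estimate on operators needed for
Theorem~\ref{thm:main}.

\begin{thm}\label{thm:matrix}
If $\Re(s)\ge-5/b$ and $|s|\le2e^{2b}$, then for either sign
\[
\det(I\mp\cL_{s,\rho})=\det\bigl(I\mp e^{-bs}(P+e^{-qs}Q)\bigr)+O(q+|s|q^2),
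\]
with an absolute implied constant.
\end{thm}

\begin{proof}
By~\eqref{eq:const} we have $|e_n\circ f_\nu-e_n(\nu)|\le qn(3/4)^{n-1}$ on $D$.
Summing over $n$,
\begin{equation}\label{eq:eval}
\bigl\|F\mapsto F\circ f_\nu-F(\nu)\bigr\|_1=O(q).
\end{equation}
In the given range $e^{-bs}$, $e^{-qs}$ and $sq^2$ are bounded. Since
$k=q+O(q^2)$, we have $W_s=\exp(-qs+O(|s|q^2))=e^{-qs}+O(|s|q^2)$ on $D$.
Therefore the operator
\[
\mathcal A_sF=e^{-bs}\bigl(PF(0)+e^{-qs}QF(1)\bigr)
\]
satisfies
\begin{equation}\label{eq:close}
\|\mathcal A_s\|_1=O(1),\qquad\|\cL_{s,\rho}-\mathcal A_s\|_1=O(q+|s|q^2).
\end{equation}
Its range consists of constant functions, and on constants it acts by the matrix
$e^{-bs}(P+e^{-qs}Q)$. Now apply~\eqref{eq:lip}.
\end{proof}

\subsection{Approximation by partial sums}

The same estimate gives the other principal result of~\cite{PV} (Theorem~4.2
there), whose two assertions are both contained in the following bound. It is not
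used in the rest of the paper. Write $Z(s,u)=\sum_{m\ge0}a_{2m}(s)u^{2m}$ and
$Z_n(s)=\sum_{2m\le n}a_{2m}(s)$.

\begin{thm}
For each $1<\varkappa<2$ there are $C_\varkappa,c_\varkappa>0$ such that
\[
|Z(s)-Z_n(s)|\le C_\varkappa e^{-c_\varkappa bn^2}
\]
whenever $b\ge3$, $n\ge12$, $0\le\Re(s)\le1$ and $|\Im(s)|\le e^{\varkappa b}$.
\end{thm}

\begin{proof}
Let $\alpha_j$ be the $j$th singular value of $\cL_s$, that is, its distance in
operator norm from the operators of rank less than $j$. As $\mathcal A_s$ has
rank at most six, \eqref{eq:close} gives $\alpha_1=O(1)$ and
$\alpha_7=O(q^{2-\varkappa})$. Next, in each term $F\circ f_\nu$ of $\cL_sF$
replace $F$ by the first $r$ terms of its Taylor series at $\nu$. The resulting
operator has rank at most $12r$. Cauchy's estimates on $|y-\nu|\le\frac12$
and~\eqref{eq:const} show that $\alpha_{12r+1}=O((4q)^r)=O(q^{r/2})$. Together
these bounds give
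\[
\alpha_j=O\bigl(\theta^{\max(j-6,0)}\bigr),\qquad\theta=q^{(2-\varkappa)/36}.
\]
We have $a_{2m}=(-1)^m\tr\bigl((\bigwedge^m\cL_s)^2\bigr)$, which is bounded by
the squared Hilbert--Schmidt norm of $\bigwedge^m\cL_s$. So for $m\ge7$, with $C$
depending only on $\varkappa$,
\[
|a_{2m}|\le\sum_{j_1<\dots<j_m}(\alpha_{j_1}\cdots\alpha_{j_m})^2
\le\prod_{l=1}^m\sum_{j\ge l}\alpha_j^2
\le C^m\theta^{(m-6)(m-5)}\le C^m\theta^{2m^2/49}.
\]
Hence $|Z-Z_n|\le\theta^{n^2/196}\sum_{m\ge7}C^m\theta^{m^2/49}$, and the last
sum is bounded for $b\ge3$.
\end{proof}

\section{Locating the zeros}

\subsection{The four curves}

For real $t$ put $z=e^{-it}$, and let $\Lambda_\rho(t)$ be the set of eigenvalues
of $P+zQ$. For the trivial, sign and two dimensional representations of $S_3$
this matrix is, respectively,
\[
z+1,\qquad z-1,\qquad
\begin{pmatrix}ze^{2\pi i/3}&1\\1&ze^{-2\pi i/3}\end{pmatrix}.
\]
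The last one has eigenvalues $\lambda_\pm=\frac12\bigl(-z\pm\sqrt{4-3z^2}\bigr)$,
which satisfy
\begin{equation}\label{eq:gap}
|\lambda_+-\lambda_-|\ge1,\qquad|\lambda_\pm|<2.
\end{equation}
Now $|z\pm1|^2=2\pm2\cos t$ and
$\lambda_\pm^2=1-\frac12z^2\mp\frac12z\sqrt{4-3z^2}$. Replacing $z$ by $\bar z$
does not change the set of moduli. So $\cC$ is exactly the set of points
$\ln|\lambda|+it$ with $0\ne\lambda\in\Lambda_\rho(t)$ for some irreducible
$\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We take $c$ small, so that $\eta\le c$ is small; note that $q\le\eta$. Let
$s=ite^b+\zeta/b$, where $t\in[-T,T]$ and $\zeta$ is complex with $|\zeta|\le5$.
Then $e^{-qs}=z+O(q)$, and for irreducible $\rho$ Theorem~\ref{thm:matrix} gives
\begin{equation}\label{eq:model}
\det(I\mp\cL_{s,\rho})=\prod_{\lambda\in\Lambda_\rho(t)}(1\mp e^{-bs}\lambda)+O(\eta).
\end{equation}

\emph{Zeros are near the curves.} Let $\sigma+it\in\hS$ with $|\sigma|\le1$ and
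$|t|\le T$, and take $\zeta=\sigma$. By~\eqref{eq:factor} one of the
determinants~\eqref{eq:model} vanishes. Thus
$\prod_{\lambda\in\Lambda_\rho(t)}(\mu-\lambda)=O(\eta)$, where $\mu=\pm e^{bs}$
has modulus $e^\sigma$. This product has either one factor, or two factors which
differ by at least $1$. Hence $\mu=\lambda+O(\eta)$ for some
$\lambda\in\Lambda_\rho(t)$, and
\begin{equation}\label{eq:horizontal}
\sigma=\ln|\lambda|+O(\eta).
\end{equation}

\emph{The curves are near zeros.} Let $|t|\le T$ and $\lambda\in\Lambda_\rho(t)$
with $1\le|\lambda|\le2$. Choose $\zeta_0$ with $\Re(\zeta_0)=\ln|\lambda|$ and
$|\Im(\zeta_0)|\le\pi$ so that $e^{bs}=\lambda$ at $\zeta=\zeta_0$. Take the upper
sign in~\eqref{eq:model} and regard both sides as functions of $\zeta$. The
factor belonging to $\lambda$ is $1-e^{\zeta_0-\zeta}$. For small $r$ it has
modulus at least $r/2$ on the circle $|\zeta-\zeta_0|=r$. By~\eqref{eq:gap} the
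other factor, if there is one, has modulus at least $\frac12$ at $\zeta_0$, and so
at least $\frac14$ on the circle. If $r$ is a sufficiently large constant multiple
of $\eta$, Rouch\'e's theorem gives a zero $\zeta$ of $\det(I-\cL_{s,\rho})$
inside the circle. The corresponding point of $\hS$ is
\[
\Re(\zeta)+i\bigl(t+q\,\Im(\zeta)/b\bigr)=\ln|\lambda|+it+O(\eta). \qedhere
\]
\end{proof}

\subsection{The boundary of the rectangle}\label{ss:boundary}

For part (b) the approximating points must be found inside $\hR(T)$, so we check
how the curves meet its sides. Let $x_+\ge x_-$ be the two numbers
$|\lambda_\pm|^2$. Then $\cC$ is the union of the graphs $\sigma=h(t)$ of the four
even periodic functions
\[
\ln|2\sin(t/2)|,\qquad\ln|2\cos(t/2)|,\qquad\tfrac12\ln x_+,\qquad\tfrac12\ln x_-,
\]
all at most $\ln2$. For each of them put $J_h=\{t\mid h(t)\ge0\}$ and
$N_h=h^{-1}(\{0,\ln2\})$.

\begin{lemma}\label{lem:curves}
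The set $J_h$ is either $\bbR$ or a periodic union of closed intervals of length
at least $\pi/2$ with left end points in $E$, and $h$ is Lipschitz on $J_h$.
Moreover $\varnothing\ne N_h\subset\frac\pi{12}\bbZ$, and there is $0<c_0\le1$ such
that for all $t$
\begin{equation}\label{eq:contact}
\min\bigl(|h(t)|,\ \ln2-h(t)\bigr)\ge c_0\dist(t,N_h)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalues are smooth in $t$, which gives the Lipschitz property. By
periodicity, \eqref{eq:contact} only requires $h$ to take the values $0$ and
$\ln2$ to order at most two. For the first two functions everything is clear,
with $J_h=[\frac\pi3,\frac{5\pi}3]+2\pi\bbZ$ and its translate by $\pi$. For the
other two put $v=|4-3z^2|=(1+48\sin^2t)^{1/2}$. Then $x_++x_-=(1+v)/2$ and
$x_+x_-=|z^2-1|^2=(v^2-1)/12$, so
\[
(x_+-1)(x_--1)=\tfrac1{12}(v-1)(v-5).
\]
It follows that $x_+\ge1$ always, and that $x_-\ge1$ exactly when $v\ge5$, that
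is, on $[\frac\pi4,\frac{3\pi}4]+\pi\bbZ$. The right hand side has double zeros
on $\pi\bbZ$, simple zeros on $\frac\pi4+\frac\pi2\bbZ$, and no others. Since
$0\le x_\pm<4$, the remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $d=K\sqrt\eta$. We choose $K$ large, and then decrease $c$ so that
$d<\pi/12$.

Let $\sigma+it\in\hS\cap\hR(T)$. By~\eqref{eq:horizontal},
$\sigma=h(t)+O(\eta)$ for one of the four functions. If $t\in J_h$, then
$h(t)+it\in\cC\cap\hR(T)$ and we are done. Otherwise $h(t)<0\le\sigma$, so both
numbers are $O(\eta)$. By~\eqref{eq:contact} the point $t'\in J_h$ nearest to $t$
satisfies $|t-t'|<d$, and $h(t')=0$. If $|t'|>T$, then $|t'|$ would be a point of
$E$ at distance less than $d$ from $T$, which is excluded. So $it'$ lies in
$\cC\cap\hR(T)$, at distance $O(d)$ from $\sigma+it$.

Conversely, let $h(t)+it\in\cC\cap\hR(T)$. Since $\dist(T,E)\ge d$, the point $t$
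lies in an interval of length $d$ contained in $J_h\cap[-T,T]$. This interval
meets $N_h$ at most once, so it contains a point $t'$ at distance at least $d/4$
from $N_h\cup\{\pm T\}$. By~\eqref{eq:contact} the disc of radius
$c_0d^2/16=c_0K^2\eta/16$ about $h(t')+it'$ lies in $\hR(T)$. For $K$ large it
contains a point of $\hS$, by part (a). As $h$ is Lipschitz on $J_h$, this point
is within $O(d)$ of $h(t)+it$.
\end{proof}

\appendix

\section{Exceptional heights}\label{s:corner}

Here we justify the restriction in Theorem~\ref{thm:main}(b), by computing on
which side of one curve the zeros lie. As before, $\eta=Te^{-b}$.

\begin{prop}\label{prop:side}
There is $0<c_1<\frac1{10}$ with the following property. If
$T\in\frac\pi3+2\pi\bbZ$ and $1/c_1\le T\le c_1e^b$, then every
$\sigma+it\in\hS$ with $|\sigma|\le c_1$ and $|t-T|\le c_1$ satisfies
\[
\sigma\le\ln|2\sin(t/2)|-\eta/4.
\]
\end{prop}

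\begin{proof}
Let $s=\sigma/b+ite^b$ and $z=e^{-it}$. At height $T$ the eigenvalue $z-1$ has
modulus $1$. The other three have modulus greater than $1$, since there
$|z+1|=\sqrt3$ and $v=\sqrt{37}>5$. Apply the first half of the proof of
Theorem~\ref{thm:main}(a), with height $T+1$. For small $c_1$ it shows that the
vanishing determinant belongs to the sign representation, and that the
corresponding $\mu=\pm e^{bs}$ satisfies $\mu=z-1+O(\eta)$.

We now use~\eqref{eq:eval} without approximating $W_s$. For the sign
representation, $e^{bs}\cL_{s,\rho}$ is within $O(q)$ in trace norm of
$F\mapsto-F(0)+W_sF(1)$. This operator has range spanned by $1$ and $W_s$, and acts
on the coordinates $(F(0),F(1))$ by the matrix
$\left(\begin{smallmatrix}-1&W_s(0)\\-1&W_s(1)\end{smallmatrix}\right)$.
So~\eqref{eq:lip} gives
\[
(\mu+1)\bigl(\mu-W_s(1)\bigr)+W_s(0)=O(q).
\]
Put $\varepsilon=q+\eta^2$. Since $\log(1-k)=-q-\frac32q^2+O(q^3)$ and
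$sq^2=i\eta+O(q)$,
\[
W_s(y)=z\bigl(1+i\eta(2y-\tfrac32)\bigr)+O(\varepsilon).
\]
Substituting, we find $\mu(\mu+1-z)=\frac12i\eta z(\mu+4)+O(\varepsilon)$, and
hence
\[
\mu=(z-1)\Bigl(1+\frac{i\eta z(z+3)}{2(z-1)^2}\Bigr)+O(\varepsilon).
\]
Now $(z-1)^2/z=-4\sin^2(t/2)$ and $\Re\bigl(i(z+3)\bigr)=\sin t$. Therefore
\begin{equation}\label{eq:shift}
\sigma=\ln|\mu|=\ln|2\sin(t/2)|-\frac\eta4\cot\frac t2+O(\varepsilon).
\end{equation}
As $\cot(T/2)=\sqrt3>1$ and $\varepsilon\le2c_1\eta$, the claim follows for small
$c_1$.
\end{proof}

\begin{cor}
For $T$ as in Proposition~\ref{prop:side}, the point $iT\in\cC\cap\hR(T)$
satisfies
\[
\dist\bigl(iT,\hS\cap\hR(T)\bigr)\ge c_1,\qquad\dist(iT,\hS)\ge\eta/8 .
\]
Consequently there is no $\varkappa>0$ for which the left hand side
of~\eqref{eq:PV} tends to zero along all real $b\to+\infty$.
\end{cor}

\begin{proof}
For $|t-T|\le c_1$ the function $\ln|2\sin(t/2)|$ has slope between $0$ and $1$,
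and it vanishes at $T$. The zeros in Proposition~\ref{prop:side} thus satisfy
$\sigma\le\max(t-T,0)-\eta/4$, which gives both inequalities. If $\varkappa<1$,
apply the first with $T=\frac\pi3+2\pi n$ and $b=\varkappa^{-1}\ln T$, and let
$n\to\infty$. If $\varkappa\ge1$, apply the second with the largest admissible
$T\le c_1e^b$; then $iT\in\hR(e^{\varkappa b})$ and $\eta\to c_1$.
\end{proof}

\begin{rem}
The sign in~\eqref{eq:shift} can be compared with numerical data. To first order
the correction stretches the curve vertically by the factor $1+\frac12e^{-b}$,
which suggests a period of $\pi e^b+\frac\pi2$. For $2b=3\pi$ this is $351.29$,
whereas $\pi e^b=349.72$. The period observed in \cite[Table~1]{PV} is $351.33$.
\end{rem}

\end{document}
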